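\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\proofstart}{{\noindent\bf Proof.\hspace{.2em}}}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\medskip}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Grow}{{\bf Grow}}

\begin{document}

\title{The K\'ezdy--Snevily conjecture up to a polylogarithmic error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,2)$ be the least size of a set of permutations of $[n]$ such that every
permutation agrees with some member of the set in two or more positions.
K\'ezdy and Snevily conjectured that $f(n,2)\geq n$, with equality exactly when $n$ is even.
The previous lower bound was $3n/4$. We prove:
(i) $f(n,2)>n-13\log_2^2n$, which determines $f(n,2)$ asymptotically;
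(ii) for fixed $\eps>0$ and large $n$, given $(1-\eps)n$ permutations, one can find in
polynomial time a permutation that agrees with each of them at most once.
Both proofs enlarge a partial solution by a tree of alternating exchanges.
\end{abstract}

\section{Introduction}
Two permutations $\pi,\sigma$ of $[n]$ {\em agree} in position $i$ if $\pi(i)=\sigma(i)$.
Let $f(n,q)$ be the least size of a set $S$ of permutations such that every permutation
agrees with some member of $S$ in at least $q$ positions. Equivalently, $f(n,q)$ is the
least size of a permutation code with covering radius at most $n-q$ in the Hamming metric.
Hall's theorem gives $f(n,1)=\lfloor n/2\rfloor+1$.
For the next case, K\'ezdy and Snevily conjectured that
\begin{equation}\label{KS}
f(n,2)=n\ \text{ for even }n,\qquad f(n,2)>n\ \text{ for odd }n.
\end{equation}
See Cameron and Wanless \cite{CW} for both statements.

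Much of the interest in \eqref{KS} comes from Latin squares. It implies Ryser's conjecture,
that every Latin square of odd order has a transversal. It also implies Brualdi's conjecture,
that every Latin square of order $n$ has a partial transversal of size $n-1$ \cite{CW}.
A great deal is known about the second of these. Shor \cite{Shor}, in an argument
corrected by Hatami and Shor \cite{HS}, obtained size $n-O(\log^2n)$. Keevash, Pokrovskiy,
Sudakov and Yepremyan \cite{KPSY} reduced the error to $O(\log n/\log\log n)$, and
Montgomery \cite{Mont} reached $n-1$ for large $n$.

For $f(n,2)$ itself even the leading constant has been open. The permutations in $S$ may
overlap arbitrarily, whereas those that make up a Latin square are disjoint.
Cameron and Wanless \cite{CW} placed $f(n,2)$ between $n/2$ and $4n/3+O(1)$.
Wanless and Zhang \cite{WZ} proved that
\begin{equation}\label{upper}
f(n,2)\leq n+O(\log n).
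\end{equation}
To our knowledge the best lower bound is $f(n,2)>3n/4$, due to Hendrey and Wanless \cite{HW}.
Our main result closes this gap up to a polylogarithmic term.
From now on $\log$ is to base 2.

\begin{theorem}\label{th1}
For all $n\geq 2$,
$$f(n,2)>n-13\log^2n.$$
Hence, by \eqref{upper}, $f(n,2)=n+O(\log^2n)$.
\end{theorem}

This settles \eqref{KS} asymptotically. We do not prove the exact conjecture.

Theorem \ref{th1} follows from a more general statement. In a {\em marked array} each cell
is {\em blank}, {\em forbidden}, or {\em labelled} with a symbol, and no symbol occurs twice
in a {\em line}, that is, in a row or a column. A {\em partial transversal} is a set of
blank or labelled cells, no two of which share a line or a symbol. In an $n\times n$ array,
a {\em transversal} is a partial transversal of size $n$. Let $e(v)$ and $b(v)$ be the
numbers of blank and of forbidden cells in line $v$.

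\begin{theorem}\label{th2}
Let $n\geq2$. An $n\times n$ marked array has a transversal provided that
$e(v)\geq b(v)+13\log^2n$ for every line $v$.
\end{theorem}

The additive term cannot be dropped, since the cyclic Latin square of even order has no
transversal. With a linear amount of slack we also get an efficient algorithm.

\begin{theorem}\label{th3}
Let $0<\eps<1$, $k=\lceil(2/\eps)\ln(2/\eps)\rceil$ and $n\geq 2k/\eps$. There is a
deterministic algorithm that, given at most $(1-\eps)n$ permutations of $[n]$, finds in time
$n^{k+O(1)}$ a permutation that agrees with each of them in at most one position.
\end{theorem}

Our trees of exchanges resemble the alternating-path tree that Frieze and Sorkin \cite{FS} introduced
for the random 3-dimensional assignment problem. They let a new triple clash with the current
solution in two coordinates and clear both clashes recursively. The coordinates that can be
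cleared are generated from the bottom up, each level arising from pairs at the level below.
Anastos and Morris \cite{AM} use a related binary recursion to find large partial transversals.

In a random array the two subtrees can be kept apart. Our arrays are arbitrary, so we run
the subtrees one after the other. The first vacates a symbol, which we then {\em freeze},
and the second vacates a row without using that symbol. To bound the number of frozen
symbols we use nested families of partial transversals that are closed under exchanges,
a device due to Shor \cite{Shor,HS}. Forbidden cells may fill almost half of the array, and
they call for two further ingredients. One is a rule for deciding whether to search from
the rows or from the columns. The other is an exponential weighting that charges a frozen
symbol only to the rows containing it.

Three questions remain:
\begin{description}
\item[P1] Is $f(n,2)\geq n-O(1)$?
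\item[P2] Does Lemma \ref{good} below hold with $s=1$? Our reduction would then give
$f(n,2)\geq n$, and with it the even case of \eqref{KS}.
\item[P3] Can the permutation promised by Theorem \ref{th1} be found in polynomial time?
\end{description}

\subsection{Structure of the paper}
Section \ref{RED} reduces all three theorems to the search for what we call a good state.
Section \ref{TREE} carries out this search. Its basic notions are in Section \ref{FAM}.
A bounded depth version, which proves Theorem \ref{th3} and shows the recursion in its
simplest form, is in Section \ref{BD}. The general version is in Section \ref{GEN}, where
the proof of Theorem \ref{th2} is completed.

\section{Reduction to an Extension Problem}\label{RED}
\subsection{Proof of Theorem \ref{th1} from Theorem \ref{th2}}\label{ARR}
Let $S$ be a set of $m$ permutations. Say that $\sigma\in S$ {\em passes through} the cell
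$(r,c)$ if $\sigma(r)=c$. Make a cell blank if no member of $S$ passes through it. Label it
$\sigma$ if $\sigma$ is the only member that does, and forbid it otherwise. This gives a
marked array with at most $m$ symbols. A transversal of it is a permutation that agrees with
each member of $S$ at most once.

Each member of $S$ passes through exactly one cell of each line. So if line $v$ has $a(v)$
labelled cells then $a(v)+2b(v)\leq m$, and
\begin{equation}\label{excess}
e(v)-b(v)=n-a(v)-2b(v)\geq n-m.
\end{equation}
Thus Theorem \ref{th2} applies whenever $m\leq n-13\log^2n$.
\proofend

For the rest of the paper we fix a number $s>0$ and an $n\times n$ marked array such that
\begin{equation}\label{slack}
e(v)\geq b(v)+s\qquad\text{for every line }v.
\end{equation}

\subsection{Blank Phase}
A {\em blank matching} is a set of blank cells with no two in a line. Call a partial
transversal {\em admissible} if its blank cells form a blank matching of maximum size.
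We begin with any maximum blank matching. This is admissible, and it can be found in
polynomial time.

For an admissible $M$ with $|M|<n$, let
$$E(M)=\max\{e(v):\ v\text{ is a line that contains no cell of }M\}.$$
An admissible $M'$ {\em improves} $M$ if $|M'|>|M|$, or if $|M'|=|M|$ and $E(M')>E(M)$.
If we can always improve, then we reach a transversal after at most $n(n+1)$ improvements.

\subsection{Main Phase}\label{MP}
Let $M=B\cup T_0$ be admissible with $|M|<n$, where $B$ is its set of blank cells.
Put $t=|T_0|$ and $E=E(M)$. After transposing the array if necessary, we may assume that the
maximum defining $E$ is attained by a column $c_0$. This choice of side is made afresh
before every improvement.

Choose a row $r_0$ missed by $M$. Let $X_0$ consist of $r_0$ and the rows of $T_0$, and let
$Y_0$ be the set of columns of $T_0$. Then $|X_0|=t+1\leq n$ and $|Y_0|=t$.

If $(r,c_0)$ is blank then, because $B$ is maximum, $B$ has a cell $(r,z)$ in row $r$.
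Let $B_z$ be obtained from $B$ by replacing $(r,z)$ with $(r,c_0)$. Let $Z$ consist of $c_0$
and the $E$ columns $z$ that arise in this way, and put $B_{c_0}=B$. For every $z\in Z$,
the set $B_z$ is a maximum blank matching that misses the rows $X_0$ and the columns
$Y_0\cup\{z\}$. Since no $B_z$ can be enlarged, we have the following.

\begin{observation}\label{noblank}
The subarray $X_0\times(Y_0\cup Z)$ has $t+E+1$ columns and no blank cell.
\end{observation}

A {\em state} is a partial transversal that consists of $t$ labelled cells of
$X_0\times Y_0$. For example, $T_0$ is a state. A state has a cell in every column of $Y_0$.
It misses exactly one row of $X_0$, its {\em free row}. A state $T$ with free row $r$ is
{\em good} if at least one of the following holds:
\begin{description}
\item[(a)] for some $z\in Z$, the cell $(r,z)$ is labelled with a symbol that $T$ does not use;
\item[(b)] row $r$ has fewer than $t+s+1$ labelled cells in the columns $Y_0\cup Z$.
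\end{description}

\begin{lemma}\label{improve}
Every good state yields an improvement of $M$.
\end{lemma}
\proofstart
In case (a), $B_z\cup T\cup\{(r,z)\}$ is admissible and has size $|M|+1$.
In case (b), Observation \ref{noblank} gives $b(r)>E-s$, and so $e(r)>E$ by \eqref{slack}.
Then $B\cup T$ is admissible, has size $|M|$ and misses $r$. Hence $E(B\cup T)>E$.
\proofend

Theorem \ref{th2} is therefore a consequence of the next lemma, which we prove in
Section \ref{GEN}.

\begin{lemma}\label{good}
If $n\geq2$ and $s\geq13\log^2n$, then there is a good state.
\end{lemma}

\section{Trees of Exchanges}\label{TREE}
In this section a {\em cell} always means a labelled cell of $X_0\times(Y_0\cup Z)$.

\subsection{Families of states}\label{FAM}
Let $T$ be a state that is not good, with free row $r$. Let $(r,c)$ be a cell whose symbol
is not used by $T$. Since (a) fails, $c\in Y_0$, and so $T$ has a cell $(r',c)$.
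The {\em exchange}
\begin{equation}\label{exch}
T+(r,c)-(r',c)
\end{equation}
produces a new state. Its free row is $r'$, and it does not use the symbol of $(r',c)$.
In particular the exchange can be reversed. Note that \eqref{exch} has two prerequisites,
a row and a symbol, and each may have to be vacated by earlier exchanges. This is where the
binary tree comes from.

A {\em family} is a non-empty set $\cK$ of states, together with a set $D$ of {\em frozen}
symbols, such that:
\begin{itemize}
\item no state in $\cK$ is good, and none uses a symbol of $D$;
\item any two states of $\cK$ are joined by a sequence of exchanges that stays in $\cK$.
\end{itemize}
A cell is {\em fixed} if it belongs to every state of $\cK$. A row of $X_0$ or a column of
$Y_0$ is {\em active} if it contains no fixed cell. We write $X$ and $Y$ for the sets of
active rows and active columns. There are $t-|Y|$ fixed cells, and
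$$|X|=|Y|+1.$$
A symbol is {\em active} if it is neither frozen nor the symbol of a fixed cell.
An {\em exit} is a cell whose row and symbol are active and whose column is not in $Y$.
Finally, $d(r)$ is the number of cells in row $r$ whose symbol is frozen.

\begin{observation}\label{free}
Every active row is the free row of some state in $\cK$. Every active symbol is unused by
some state in $\cK$.
\end{observation}
\proofstart
Take any $T\in\cK$. If the row or symbol in question is used by a cell of $T$, then that cell
is not fixed. Follow exchanges inside $\cK$ from $T$ to a state without the cell. Just after
the cell is first removed, its row is free and its symbol is unused.
\proofend

\begin{observation}\label{many}
Every active row $r$ has at least $t+s+1$ cells and at least $s+1-d(r)$ exits.
\end{observation}
\proofstart
By Observation \ref{free}, $r$ is the free row of a state for which (b) fails. This gives
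the first claim. Among the cells of row $r$, exactly $d(r)$ have a frozen symbol, at most
$t-|Y|$ have the symbol of a fixed cell, and at most $|Y|$ lie in the columns $Y$.
All the others are exits.
\proofend

\subsection{Bounded Depth Version}\label{BD}
Here we prove Theorem \ref{th3}. The array of Section \ref{ARR} has at most $n$ symbols, and
by \eqref{excess} we can take $s=\eps n$. We will never have more than $k\leq\eps n/2$ frozen
symbols. So, by Observation \ref{many}, every active row has more than $\eps n/2$ exits. Let
$$\nu_j=\frac{\eps n}{2}\left(1-\frac{\eps}{2}\right)^{-j},\qquad 0\leq j\leq k.$$

The procedure $\Grow(j,T,D)$ takes a state $T$ and a set $D$ of at most $k-j$ symbols not used
by $T$. Each state is tested when it is first met, and the entire search stops if that state
is good. Unless this happens, the procedure returns a family that contains $T$, has frozen
set $D$, and has at least $\nu_j$ active rows.

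\medskip
\noindent$\Grow(j,T,D)$
\begin{enumerate}
\item Let $\cK=\{T\}$, with frozen set $D$.
\item If $j=0$, then for each exit of $\{T\}$ apply the corresponding exchange to $T$.
Add the resulting states to $\cK$ and return $\cK$.
\item While $|X|<\nu_j$ do the following:
\begin{itemize}
\item Choose a symbol $a$ that occurs on at least $\eps|X|/2$ exits, and a state $T'\in\cK$
that does not use $a$.
\item Let $\cK'=\Grow(j-1,T',D\cup\{a\})$.
\item Find $T''\in\cK'$ whose free row $r$ either lies outside $X$, or contains an exit
$(r,c)$ of $\cK$ with symbol $a$.
\item Add the states of $\cK'$ to $\cK$. In the second case, also add the state obtained by
exchanging $(r,c)$ into $T''$.
\end{itemize}
\item Return $\cK$.
\end{enumerate}

We check by induction on $j$ that this works. If $j=0$ then the exits of $\{T\}$ lie in the
free row and have unused symbols. There are more than $\nu_0$ of them, and their exchanges
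remove distinct cells of $T$. So the returned family has at least $\nu_0$ active rows.

Now let $j\geq1$. There are more than $\eps n|X|/2$ exits and at most $n$ symbols, so $a$
exists. The state $T'$ exists by Observation \ref{free}. The exits with symbol $a$ lie in
distinct rows, so the number of rows of $X$ without such an exit is at most
$$(1-\eps/2)|X|<\nu_{j-1}.$$
As $\cK'$ has at least $\nu_{j-1}$ active rows, Observation \ref{free} supplies $T''$.
In the second case the exchange is possible, because $T''$ is not good and does not use $a$.
The enlarged set is connected by exchanges, since $T'$ lies in both $\cK$ and $\cK'$.
Its states avoid $D$, so it is again a family.

Each pass of the loop destroys a fixed cell of $\cK$. In the first case this is the fixed
cell in row $r$, and in the second it is the fixed cell in column $c$. Thus $|X|$ increases
with each pass, and there are at most $n$ passes. This completes the induction.

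Our choice of $k$ gives $\nu_k>(\eps n/2)e^{\eps k/2}\geq n$, and no family has more than $n$
active rows. Hence $\Grow(k,T_0,\emptyset)$ must stop at a good state. The recursion has depth
$k$ and branching at most $n$, so it takes time $n^{k+O(1)}$. By Lemma \ref{improve} we need
to run it at most $n(n+1)$ times. Theorem \ref{th3} follows.

\subsection{General Version}\label{GEN}
We now prove Lemma \ref{good}. Suppose, for a contradiction, that no state is good.

In Section \ref{BD} each frozen symbol changed the number of active rows by a constant factor,
because exits were plentiful from the start. Now a row may have only about $s$ exits. We will
see, however, that rows made inactive by freezing create new exits in the remaining rows.
The effect of freezing therefore compounds.

\subsubsection{Freezing a symbol}
A family is {\em closed} if every exchange that starts from one of its states and inserts an
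unfrozen symbol leads to another of its states.

\begin{observation}\label{closed}
In a closed family, if $(r,c)$ is an exit, then every state with free row $r$ uses the symbol
of $(r,c)$. Moreover, every active row has at most $2|Y|$ cells with active symbols.
\end{observation}
\proofstart
If some state with free row $r$ did not use that symbol, we could exchange $(r,c)$ into it.
Since $c\notin Y$, this would remove a fixed cell, which is impossible in a closed family.

For the second claim, let $r$ be an active row and take a state with free row $r$. The exits in
row $r$ have distinct active symbols, and the state uses all of them. It uses them on cells
that are not fixed, of which it has $|Y|$. So row $r$ has at most $|Y|$ exits. Its other cells
with active symbols lie in the columns $Y$.
\proofend

Let $\cK$ be a closed family and let $a$ be an active symbol. To {\em freeze} $a$, choose a
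state of $\cK$ that does not use $a$. Let $\cK'$ consist of all states reachable from it by
exchanges that insert no symbol of $D\cup\{a\}$. Then $\cK'$ is a closed family with frozen set
$D\cup\{a\}$. Also $\cK'\subseteq\cK$, so fixed cells stay fixed.

We need to measure what this step gains and what it costs. Define the {\em weight} of a family by
$$W=\sum_{r\in X}2^{d(r)}.$$
For an active symbol $a$, let $g(a)$ be the number of exits with symbol $a$, and let
$$p(a)=\frac1W\sum_{r\in X:\ a\text{ occurs in row }r}2^{d(r)}.$$
Note that $p(a)\leq1$.

\begin{observation}\label{freeze}
Freezing $a$ makes at least $g(a)$ active rows inactive, and multiplies the weight by at most
$1+p(a)$. Furthermore, $\sum_ap(a)\leq2|Y|$, where the sum is over active symbols.
\end{observation}
\proofstart
No state of $\cK'$ uses $a$. By Observation \ref{closed}, a row that has an exit of $\cK$ with
symbol $a$ is therefore never free in $\cK'$. By Observation \ref{free} it is inactive in
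$\cK'$. There are $g(a)$ such rows.

The term $2^{d(r)}$ doubles only for rows that contain $a$, and no row becomes active. This
gives the bound on the weight. The last claim follows from the second part of
Observation \ref{closed} on changing the order of summation.
\proofend

\subsubsection{One round}
\begin{lemma}\label{round}
Suppose that a closed family has $x$ active rows and weight $W$, where $Wx^4\leq2^s$. Then there
is a closed family with at most $5x/6$ active rows and weight at most $Wx^4$.
\end{lemma}
\proofstart
Call the given family $\cK$, and let $X,Y$ be its active rows and columns. Since $W\leq2^s$,
every active row has $d(r)\leq s$, and so has an exit by Observation \ref{many}. Observation
\ref{closed} then forces $|Y|\geq1$, that is, $x\geq2$.

If some symbol occurs on at least $x/6$ exits, we freeze it. By Observation \ref{freeze} this
leaves at most $5x/6$ active rows, and the new weight is at most $2W\leq Wx^4$.
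So we may assume that
\begin{equation}\label{thin}
\text{every symbol occurs on fewer than $x/6$ exits of $\cK$.}
\end{equation}

We now freeze symbols one at a time. Let $\cK'$ be the current family, and let
$X',Y',d',W'$ refer to it. Put
$$\rho=|X\setminus X'|=|Y\setminus Y'|.$$
Thus $\rho$ cells have become fixed since the start of the round. We will maintain
\begin{equation}\label{inv}
W'\leq W(\rho+1)^4,
\end{equation}
which holds initially. As $X'$ is never empty, $\rho+1\leq x$. So \eqref{inv} gives
$W'\leq Wx^4\leq2^s$, and hence $d'(r)\leq s$ for all $r\in X'$. If $\rho\geq x/6$ then $\cK'$
is the family we want. Suppose that $\rho<x/6$.

We first count the exits of $\cK'$. Call a cell a {\em candidate} if its row is in $X'$, its
column is outside $Y'$, and its symbol is neither frozen in $\cK'$ nor the symbol of a fixed
cell of $\cK$. By Observation \ref{many}, the number of candidates in a row $r\in X'$ is at least
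$$(t+s+1)-d'(r)-(t-|Y|)-|Y'|\geq\rho+1.$$
A candidate is an exit of $\cK'$ unless it has the symbol of one of the $\rho$ newly fixed
cells. Consider such a symbol. It occurs at most $\rho$ times in the columns $Y\setminus Y'$.
It was active in $\cK$, so its occurrences in rows of $X$ and columns outside $Y$ were exits
of $\cK$. By \eqref{thin} there are fewer than $x/6$ of these. Hence the number of exits of
$\cK'$ is at least
\begin{equation}\label{count}
(\rho+1)(x-\rho)-\rho\left(\rho+\frac x6\right)
\geq(\rho+1)\left(x-2\rho-\frac x6\right)\geq\frac{(\rho+1)x}{2}.
\end{equation}

Now compute $g$ and $p$ in $\cK'$. We have $\sum_ag(a)\geq(\rho+1)x/2$ by \eqref{count}, and
$\sum_ap(a)\leq2x$ by Observation \ref{freeze}. So there is an active symbol $a$ with
$$g(a)\geq1\qquad\text{and}\qquad p(a)\leq\frac{4g(a)}{\rho+1}.$$
Freeze it. Then $\rho$ increases by at least $g(a)$, and the new weight is at most
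$$W(\rho+1)^4\left(1+\frac{4g(a)}{\rho+1}\right)\leq W\bigl(\rho+1+g(a)\bigr)^4.$$
Thus \eqref{inv} is preserved. Since $\rho$ increases at every step, it eventually reaches $x/6$.
\proofend

\subsubsection{Summing over the rounds}
Start with the closed family of all states reachable from $T_0$, with no frozen symbols, and
apply Lemma \ref{round} repeatedly. Let $x_i$ and $W_i$ be the number of active rows and the
weight after $i$ rounds, and put $L=\log n\geq1$. Then $W_0=x_0\leq n$. Since $(6/5)^4>2$,
\begin{equation}\label{shrink}
0\leq\log x_i\leq L-i/4.
\end{equation}
If $j$ rounds have been completed, then
\begin{align*}
\log(W_jx_j^4)&\leq L+4\sum_{i=0}^{j}\log x_i
\leq L+4\left(L+\int_0^{4L}\left(L-\frac u4\right)du\right)\\
&=5L+8L^2\leq13L^2\leq s.
\end{align*}
So Lemma \ref{round} applies again, and the rounds never end. This contradicts \eqref{shrink}
as soon as $i>4L$. A good state must therefore exist, which proves Lemma \ref{good} and with it
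Theorems \ref{th2} and \ref{th1}.

\end{document}
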